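\documentclass[listof=flat]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of robustness in the Poisson Boolean model with convex grains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent\textbf{Abstract:}
Gracar, Korfhage and M\"orters showed that a Poisson Boolean model in $\R^d$ with rotation-invariant convex grains percolates at every intensity if, for some $k$, the $k$-th diameter of the grain has tail index $-\alpha_k$ with $\alpha_k<\min\{2k,d\}$. We give a short elementary proof, in which the geometry is reduced to a single determinant. The same argument yields their criterion for correlated diameters. It also yields a stronger criterion in terms of the tail indices alone, which disproves their conjecture that the above condition is best possible for $d\ge3$. Finally, we obtain their criterion for non-robustness from a short first moment bound.
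\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}\label{Sect:introduction}

Let $d\ge2$, let $\mathscr P$ be a Poisson point process on $\R^d$ with constant intensity $u>0$, and let $C$ be a random convex body, that is, a random compact convex set with interior points. Given independent copies $\widetilde C_x$ of $C$, the sets $x+\widetilde C_x$, $x\in\mathscr P$, are called \emph{grains}, and their union
\[
\mathscr C:=\bigcup_{x\in\mathscr P}\bigl(x+\widetilde C_x\bigr)
\]
is the \emph{Poisson Boolean model}. As in~\cite{GKM}, the grain distribution is \emph{robust} if for every $u>0$ the set $\mathscr C$ almost surely has a connected component of infinite volume, and hence an unbounded one. It is \emph{non-robust} if for all sufficiently small $u>0$ almost surely all components are bounded.
\medskip

Percolation with unbounded random grains was studied by Hall~\cite{Hall}. For balls of random radius $R$, Gou\'er\'e~\cite{Gouere} proved that non-robustness is equivalent to $\E[R^d]<\infty$. Robustness then occurs only when all of space is covered. Teixeira and Ungaretti~\cite{TU} found that long thin ellipses in the plane can be robust without covering it. Gracar, Korfhage and M\"orters~\cite{GKM} extended this to general convex grains in all dimensions, and their construction was used in~\cite{GK} to study chemical distances. The criteria of~\cite{GKM} involve the following quantities.

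\begin{mydef}\label{def:diameters}
Let $K$ be a convex body and put $H_0=\R^d$. For $m=1,\dots,d$, let $K_m$ be the orthogonal projection of $K$ onto $H_{m-1}$. The \emph{$m$-th diameter} $D^{(m)}_K$ is the diameter of $K_m$. Choose a unit vector $p_m\in H_{m-1}$ such that $D^{(m)}_Kp_m$ is the difference of two points of $K_m$, and put $H_m=H_{m-1}\cap p_m^\perp$. Ties are broken by an arbitrary fixed measurable rule.
\end{mydef}

The vectors $p_1,\dots,p_d$ form an orthonormal basis, and $D_K^{(1)}\ge\dots\ge D_K^{(d)}$. We say that $C$ has \emph{tail exponents} $\alpha_1\le\dots\le\alpha_d$ if $\P(D_C^{(m)}\ge x)$ is regularly varying in $x$ with index $-\alpha_m$ for every $m$, where $\alpha_m=\infty$ stands for a bounded diameter. We call $C$ \emph{admissible} if its law is invariant under rotations about the origin and, for some deterministic $\epsilon>0$, it almost surely contains a ball of radius $\epsilon$.
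\medskip

Our main purpose is to give a short proof of the \emph{universal criterion} for robustness.

\begin{theorem}[{\cite[Theorem 1.2]{GKM}}]\label{Thm:one}
Let $C$ be admissible with tail exponents $\alpha_1,\dots,\alpha_d$. If
\[
\alpha_k<\min\{2k,d\}\qquad\text{for some }1\le k\le d,
\]
then the grain distribution is robust.
\end{theorem}

\noindent\textit{Remarks:}
\begin{itemize}
\item Like~\cite{TU,GKM}, we build an infinite chain of growing grains. In~\cite{GKM} the location of the next grain is fixed, and one estimates the set of orientations for which it hits a projection of its predecessor. This involves inscribed boxes, excluded directions, disjoint annuli on doubly exponential scales, and separate arguments for $\alpha_k\le k$ and $k=d$.
\item We integrate over the location \emph{first}. This leaves the volume of a Minkowski difference, which is at least the volume of a parallelepiped. Independence between the steps comes from splitting the Poisson process by independent labels. None of the devices just listed is then needed.
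\item The volume in question is the classical excluded volume, see~\cite{BAAW}. Its rotation average is given exactly by the principal kinematic formula \cite[Section~5.1]{SW}, which suggested our Lemma~\ref{Lemma:det}, although we do not use that formula. Splitting the process is the standard sprinkling technique, which also appears in~\cite{GK}.
\end{itemize}

The proof covers the \emph{specific criterion} for correlated diameters at the same time.

\begin{theorem}[{\cite[Theorem 1.3]{GKM}}]\label{Thm:two}
Let $C$ be admissible. Suppose there are $c>0$, an integer $1\le k\le d/2$ and $\gamma_k,\dots,\gamma_{d-k}\ge0$ such that the probability of
\[
E_x:=\bigl\{D^{(k)}_C\ge x\ \text{ and }\ D_C^{(m)}\ge c\,(D_C^{(k)})^{\gamma_m}\text{ for all }k<m\le d-k\bigr\}
\]
is regularly varying in $x$ with index $-\gamma_k$. If $\gamma_k<2k+\sum_{m=k+1}^{d-k}\gamma_m$, then the grain distribution is robust.
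\end{theorem}

Letting the chain alternate between two kinds of grain gives a further universal criterion, which appears to be new. We use the conventions $1/\infty=0$ and $1/0=\infty$.

\begin{theorem}\label{Thm:three}
Let $C$ be admissible with tail exponents $\alpha_1,\dots,\alpha_d$. If
\[
\frac{i}{\alpha_i}+\frac{j}{\alpha_j}>1\qquad\text{for some integers $i,j\ge1$ with }i+j\le d,
\]
then the grain distribution is robust.
\end{theorem}

\noindent\textit{Remark:} It is conjectured in~\cite{GKM} that for $d\ge3$ no criterion based only on the tail exponents improves on Theorem~\ref{Thm:one}. Theorem~\ref{Thm:three} does so in every dimension $d\ge3$, see Section~\ref{Sect:mixture}. We do not claim that Theorem~\ref{Thm:three} is itself optimal.
\medskip

Integrating over locations first also shortens the proof of non-robustness. Let $B$ be the closed ball of volume one centred at the origin.

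\begin{theorem}\label{Thm:four}
For any random convex body $C$ with $\E[\vol(C+B)^2]<\infty$, the grain distribution is non-robust. The moment condition holds in each of the following cases.
\begin{enumerate}[(i)]
\item $C$ contains a ball of fixed radius and $\E[\vol(C)^2]<\infty$.
\item $C$ has tail exponents $\alpha_1,\dots,\alpha_d$, and there are $c>0$ and $\beta\ge0$ such that almost surely some, possibly random, $k\in\{1,\dots,d-1\}$ satisfies
\[
\alpha_k>2k+2(d-k)\beta,\qquad D_C^{(k)}>cD_C^{(1)},\qquad D_C^{(m)}\le\tfrac1c(D_C^{(k)})^\beta\ \text{ for all }m>k.
\]
\end{enumerate}
\end{theorem}

\noindent\textit{Remark:} Case (ii) is \cite[Theorem 1.5]{GKM} without the assumptions of rotation invariance and $\beta<\alpha_k/(2d)$. A version of (i), for admissible grains with $\alpha_k>2k$ for all $k$, is quoted in~\cite{GK} and attributed there to~\cite{GKM}. As in~\cite{GKM}, the proof counts paths, an approach going back to Hall~\cite{Hall}.

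\subsection*{Structure of the paper}
Section~\ref{Sect:proofs} contains all the proofs, with that of Theorem~\ref{Thm:one} completed in Section~\ref{Sect:universal}. Section~\ref{Sect:examples} gives two examples.

\section{Proofs}\label{Sect:proofs}

For a convex body $K$ we write
\[
W_0(K):=1,\qquad W_m(K):=D_K^{(1)}\cdots D_K^{(m)}\quad\text{for }1\le m\le d.
\]
With $K-L:=\{y-z\colon y\in K,\,z\in L\}$, we have
\begin{equation}\label{eq:hit}
K\cap(x+L)\ne\emptyset\quad\Longleftrightarrow\quad x\in K-L.
\end{equation}
Let $\mathrm d\rho$ denote the Haar probability measure on $SO(d)$ and put
\[
I(K,L):=\int\vol(K-\rho L)\dd\rho .
\]
This quantity does not change if $K$ is translated or rotated.

Besides basic properties of Poisson processes, we use only the following standard fact \cite[Proposition~1.3.6]{BGT}. If $F$ is regularly varying with finite index $-\gamma$, and $\gamma'<\gamma<\gamma''$, then
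\begin{equation}\label{eq:rv}
x^{-\gamma''}\le F(x)\le x^{-\gamma'}\qquad\text{for all large }x.
\end{equation}

\subsection{A chain of growing grains}\label{Sect:chain}

\begin{lemma}\label{Lemma:det}
For every $\epsilon>0$ there is $c_0=c_0(d,\epsilon)>0$ with the following property. If the convex bodies $K$ and $L$ each contain a ball of radius $\epsilon$, and $i,j\ge0$ are integers with $i+j\le d$, then
\[
\vol(K)\ge c_0\,W_i(K)\qquad\text{and}\qquad I(K,L)\ge c_0\,W_i(K)\,W_j(L).
\]
\end{lemma}

\begin{proof}
All diameters are at least $2\epsilon$, so $W_{m+1}\ge2\epsilon W_m$. It therefore suffices to prove the first bound for $i=d$ and the second for $j=d-i$.

By Definition~\ref{def:diameters} there are points $x_m$ and $x_m+v_m$ in $K$ such that $v_m$ projects onto $D_K^{(m)}p_m$ in $H_{m-1}$. This means that
\begin{equation}\label{eq:triangular}
v_m\in D_K^{(m)}p_m+\operatorname{span}\{p_1,\dots,p_{m-1}\}.
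\end{equation}
By convexity, $\frac1d\sum_{m=1}^d(x_m+s_mv_m)\in K$ for all $s_1,\dots,s_d\in[0,1]$. So $K$ contains a translate of the parallelepiped spanned by $v_1/d,\dots,v_d/d$. By~\eqref{eq:triangular} its volume is $d^{-d}W_d(K)$, which is the first bound.

Let $w_m,q_m$ be the vectors that play the roles of $v_m,p_m$ for $L$. Then $K-\rho L$ contains a translate of the parallelepiped spanned by $v_1/d,\dots,v_i/d,-\rho w_1/d,\dots,-\rho w_j/d$. Using~\eqref{eq:triangular} for column operations within each of the two groups of vectors, we get
\begin{align*}
\vol(K-\rho L)&\ge d^{-d}\,\bigl|\det(v_1,\dots,v_i,\rho w_1,\dots,\rho w_j)\bigr|\\
&=d^{-d}\,W_i(K)\,W_j(L)\,\bigl|\det(p_1,\dots,p_i,\rho q_1,\dots,\rho q_j)\bigr|.
\end{align*}
Up to signs, the bases $(p_m)$ and $(q_m)$ are rotations of the standard basis $(e_m)$. By invariance of Haar measure, the last factor therefore has the integral
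\[
\int\bigl|\det(e_1,\dots,e_i,\rho e_1,\dots,\rho e_j)\bigr|\dd\rho .
\]
This number depends only on $d$ and $i$. It is positive because the integrand is continuous and not identically zero.
\end{proof}

\begin{proposition}\label{Prop:chain}
Let $C$ be admissible. Suppose there are integers $i,j\ge0$ with $i+j\le d$, reals $a,b\ge0$ with $a+b>1$, and $\kappa>0$ such that, for all large $t$,
\begin{equation}\label{eq:hyp}
\P\bigl(W_i(C)\ge\kappa t^a\bigr)\ge\tfrac1t\qquad\text{and}\qquad\P\bigl(W_j(C)\ge\kappa t^b\bigr)\ge\tfrac1t .
\end{equation}
Then the grain distribution is robust.
\end{proposition}

\begin{proof}
Fix $u>0$. Give each point $x\in\mathscr P$ three independent marks: a \emph{shape} $L$ distributed as $C$, a Haar distributed rotation $\rho$, and a \emph{label}, which equals $n\ge1$ with probability $\frac1{n(n+1)}$. Its grain is $x+\rho L$. By rotation invariance this is the Boolean model. The marked points with different labels form independent Poisson processes.

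Call a convex body $L$ \emph{$n$-large} if $n$ is even and $W_i(L)\ge\kappa2^{an}$, or if $n$ is odd and $W_j(L)\ge\kappa2^{bn}$. By~\eqref{eq:hyp} we may take $N$ so large that $C$ is $n$-large with probability at least $2^{-n}$ for every $n\ge N$. Let $G_N$ be a deterministic $N$-large body containing a ball of radius $\epsilon$. It is not part of the model and serves only to start the chain. For $n>N$, let $G_n$ be a grain which has label $n$, has an $n$-large shape, and meets $G_{n-1}$. If there are several, take the one whose point $x$ is nearest to the origin. If there is none, the construction fails.

Condition on the marked points with labels less than $n$. Suppose that $G_{n-1}$ has been found, and let $K$ be its shape, with $K=G_N$ if $n=N+1$. By~\eqref{eq:hit}, the number of candidates for $G_n$ is Poisson distributed with the possibly infinite mean
\[
\frac{u}{n(n+1)}\,\E\bigl[I(K,C)\,\mathbf 1_{\{C\text{ is $n$-large}\}}\bigr]\ \ge\ \frac{u\,c_0\kappa^2}{n(n+1)}\;2^{(a+b)(n-1)}\,2^{-n}=:\mu_n .
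\]
The inequality is Lemma~\ref{Lemma:det}, since $K$ is $(n-1)$-large and $n-1$ and $n$ have opposite parities. Hence the probability that the construction ever fails is at most $\sum_{n>N}e^{-\mu_n}$. As $a+b>1$, the sequence $(\mu_n)$ grows exponentially, and this sum tends to zero as $N\to\infty$.

If the construction never fails, then $\bigcup_{n>N}G_n$ is a connected subset of $\mathscr C$. It has infinite volume, because $\sup_n\vol(G_n)=\infty$ by the first bound of Lemma~\ref{Lemma:det}. Since $N$ can be taken arbitrarily large, $\mathscr C$ almost surely has a component of infinite volume.
\end{proof}

\subsection{Universal criteria for robustness}\label{Sect:universal}

\begin{proof}[Proof of Theorem~\ref{Thm:one}]
Put $i=\min\{k,d-k\}$ and $j=k$, so that $i+j=\min\{2k,d\}$. Choose $\alpha$ with $\alpha_k<\alpha<i+j$. By~\eqref{eq:rv}, the event $\{D_C^{(k)}\ge t^{1/\alpha}\}$ has probability at least $1/t$ for large $t$. On this event the first $k$ diameters are all at least $t^{1/\alpha}$, so $W_i(C)\ge t^{i/\alpha}$ and $W_j(C)\ge t^{j/\alpha}$. Proposition~\ref{Prop:chain} applies with $a=i/\alpha$, $b=j/\alpha$ and $\kappa=1$.
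\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:three}]
Choose $a,b\ge0$ with $a+b>1$ such that $a=0$ or $a<i/\alpha_i$, and $b=0$ or $b<j/\alpha_j$. Let $\kappa=\min\{1,2\epsilon\}^d$. If $a=0$, then $W_i(C)\ge\kappa t^a$ almost surely. Otherwise $i/a>\alpha_i$, and~\eqref{eq:rv} gives, for large $t$,
\[
\P\bigl(W_i(C)\ge\kappa t^a\bigr)\ge\P\bigl(D_C^{(i)}\ge t^{a/i}\bigr)\ge\tfrac1t .
\]
The same holds for $j$ and $b$, so Proposition~\ref{Prop:chain} applies.
\end{proof}

\subsection{The specific criterion for robustness}

\begin{proof}[Proof of Theorem~\ref{Thm:two}]
Let $\Gamma=\sum_{m=k+1}^{d-k}\gamma_m$, choose $\alpha$ with $\gamma_k<\alpha<2k+\Gamma$, and put $x=t^{1/\alpha}$. By~\eqref{eq:rv} we have $\P(E_x)\ge1/t$ for large $t$. On $E_x$,
\[
W_k(C)\ge x^k\qquad\text{and}\qquad W_{d-k}(C)\ge c^{d-2k}x^{k+\Gamma}.
\]
Proposition~\ref{Prop:chain} applies with $i=k$, $j=d-k$, $a=k/\alpha$, $b=(k+\Gamma)/\alpha$ and $\kappa=\min\{1,c^{d-2k}\}$.
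\end{proof}

\subsection{Criteria for non-robustness}

\begin{proof}[Proof of Theorem~\ref{Thm:four}]
Write $U(K):=\vol(K+B)\ge1$. If $K$ meets $x+L$, then the intersection of $K+B$ and $x+L+B$ contains a translate of $B$, and so has volume at least one. By~\eqref{eq:hit} and Fubini's theorem,
\begin{equation}\label{eq:ruzsa}
\vol(K-L)\le\int_{\R^d}\vol\bigl((K+B)\cap(x+L+B)\bigr)\dd x=U(K)\,U(L).
\end{equation}
This is a volume form of Ruzsa's triangle inequality, see \cite[Chapter~2]{TV}.

Fix a closed ball $A$. Let $Z_n$ count the $n$-tuples of distinct points of $\mathscr P$ such that the first grain meets $A$ and each further grain meets the preceding one. By the multivariate Mecke equation \cite[Theorem~4.4]{LP}, $\E[Z_n]$ is the integral of the indicator of this condition against the $n$-th power of the intensity measure of the marked process. We integrate out the locations using~\eqref{eq:hit}, starting with the last one. With $C_0=A$ and independent copies $C_1,\dots,C_n$ of $C$, this gives
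\[
\E[Z_n]=u^n\,\E\Bigl[\prod_{m=1}^n\vol(C_{m-1}-C_m)\Bigr]\le U(A)\,\bigl(u\,\E[U(C)^2]\bigr)^n,
\]
where the inequality follows from~\eqref{eq:ruzsa} and $U\ge1$.

Let $u<1/\E[U(C)^2]$. Then almost surely $\sum_nZ_n<\infty$ for all centred balls $A$ of integer radius. Thus every bounded set meets only finitely many grains, and every cluster in the intersection graph of the grains is finite. By the first property, the union of any family of grains is closed, so the union of a cluster is both open and closed in $\mathscr C$. Each component of $\mathscr C$ therefore lies in the union of one finite cluster, and is bounded.
\smallskip

It remains to check the moment condition. Let $r$ be the radius of $B$. In case (i), if $C$ contains a ball of radius $\epsilon$, then $B$ lies in a translate of $(r/\epsilon)C$. Convexity gives $U(C)\le(1+r/\epsilon)^d\vol(C)$.

In case (ii), note that the width of $C$ in the direction $p_m\in H_{m-1}$ is at most $D_C^{(m)}$. Hence, for the index $k$ in the assumption and a deterministic constant $c_1$,
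\[
U(C)\le\prod_{m=1}^d\bigl(D_C^{(m)}+2r\bigr)\le c_1\bigl(1+D_C^{(k)}\bigr)^{k+(d-k)\beta}.
\]
So $U(C)^2$ is at most the sum of $c_1^2(1+D_C^{(k)})^{2k+2(d-k)\beta}$ over the deterministic set of those $k$ with $\alpha_k>2k+2(d-k)\beta$. Each term has finite mean, by~\eqref{eq:rv} if $\alpha_k<\infty$ and by boundedness otherwise.
\end{proof}

\section{Examples}\label{Sect:examples}

Both examples are centred ellipsoids with an independent uniform rotation. The diameters of an ellipsoid are the lengths of its axes in decreasing order.

\subsection{A mixture of sticks and plates}\label{Sect:mixture}

Let $d\ge3$, and let $R,S\ge1$ satisfy $\P(R\ge x)=x^{-9/4}$ and $\P(S\ge x)=x^{-d-1/4}$ for $x\ge1$. According to an independent fair coin, let $C$ be either a \emph{stick} with axes $(R,1,\dots,1)$ or a \emph{plate} with axes $(S,\dots,S,1)$. The tail exponents are
\[
\alpha_1=\tfrac94,\qquad\alpha_2=\dots=\alpha_{d-1}=d+\tfrac14,\qquad\alpha_d=\infty .
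\]
Thus $\alpha_k>\min\{2k,d\}$ for every $k$, and Theorem~\ref{Thm:one} does not apply. However,
\[
\frac1{\alpha_1}+\frac{d-1}{\alpha_{d-1}}=1+\frac49-\frac5{4d+1}\ge1+\frac49-\frac5{13}>1 .
\]
By Theorem~\ref{Thm:three}, \emph{every} admissible grain with these exponents is robust, whatever the joint law of its diameters. Hence Theorem~\ref{Thm:one} is not the best possible universal criterion.

Both kinds of grain are needed in this example. The sticks alone are non-robust by Theorem~\ref{Thm:four}(i), since $\E[R^2]<\infty$. The plates alone are non-robust by comparison with balls and Gou\'er\'e's theorem~\cite{Gouere}, since $\E[S^d]<\infty$.

\subsection{Ellipsoids with independent axes}

Let the axes $R_1,\dots,R_d\ge1$ be independent, with regularly varying tails of indices $-\beta_1,\dots,-\beta_d$. It is observed in~\cite{GKM} that this grain distribution is robust if $\min_m\beta_m<2$ and non-robust if $\min_m\beta_m>d$. The volume is a constant multiple of $R_1\cdots R_d$, so it has a finite second moment as soon as $\min_m\beta_m>2$. By Theorem~\ref{Thm:four}(i), the threshold is therefore $2$ in every dimension.

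\end{document}
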